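\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\sl #2}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\cal A}}
\newcommand{\h}{\mathfrak h}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tM}{{\tilde M}}
\newcommand{\tL}{{\tilde L}}
\newcommand{\ts}{{\tilde s}}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\Dg}{D_{geom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{transfer}}

\begin{document}

\title{Weighted orbital integrals and endoscopy over the real field: arbitrary geometric distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\tG$ be a twisted space under a real reductive group $G$, let $\omega$ be a character of $G(\R)$ and let $\tM$ be a Levi space. Arthur's construction [A2] defines the weighted orbital integral $I_\tM^\tG(\bg,f)$ when $\bg$ is an orbital integral on $\tM(\R)$. Endoscopic transfer does not preserve orbital integrals. Its natural domain is the space $\Dg(\tM(\R),\omega)$ of all $\omega$-equivariant distributions supported on finitely many conjugacy classes.

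Waldspurger [V] treats two subspaces. One consists of the distributions with $\tG$-equisingular support. The other, $D_{tr-orb}$, is generated by orbital integrals and their iterated transfers. On the latter, his definition relies on the identity $I_\tM^{\tG,\cal E}=I_\tM^\tG$ at regular elements. Moeglin and Waldspurger [MW] later deduced that identity from the weighted fundamental lemma. The proof of this lemma, begun in [CL], has been completed in the preprint [HD]. For untwisted groups, Arthur [A1] obtains an extension to all of $\Dg$ from germ expansions, at the price of some choices. As far as we know, the twisted theory has remained confined to the two subspaces of [V].

We remove this restriction. In section 2 we define $I_\tM^\tG(\bg,f;H)$ for every $\bg\in\Dg(\tM(\R),\omega)$ by an explicit limit along a generic direction $H\in\A_\tM$. The formula is Arthur's, with his scalars $r_\tM^\tL(\gamma,a)$ replaced by operators. The definition is local and does not use endoscopy. Averaging over $H$ gives a form $I_\tM^\tG(\bg,f)$ which involves no new choice. In sections 3 and 4 we prove that it extends both definitions of [V], that its stable variant is stable, and that $I_\tM^{\tG,\cal E}=I_\tM^\tG$ on the whole of $\Dg$. This is theorem 1.3.

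One property of the programme [V] 2.4 calls for care, namely the descent formula for induced distributions. We prove it for each fixed $H$. One would like to have it with no direction at all. Section 5 shows that this is impossible: {\it no} extension compatible with isomorphisms and with the centre can both agree with Arthur's definition on orbital integrals and satisfy the descent formula. The obstruction is a non-zero multiple of $\zeta(3)$. It arises on comparing complex groups of types $A$ and $D_4$, and it is the constant term of the Spence--Kummer equation for the trilogarithm.

The method rests on the fact that weighted orbital integrals satisfy the Calogero--Moser system with nilpotent coupling constants. Their differential equations are due to Arthur [A2] and were studied further in [Ho] and [IX], where the Casimir operator is made explicit. We use Dunkl's operators [D], in the Knizhnik--Zamolodchikov form of Matsuo [Ma] and Cherednik [Ch], together with a formula of Heckman [He]. The convergence proof imitates Harish-Chandra's proof that derivatives of orbital integrals are bounded. The count in 4.2 is in the spirit of [A3].

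\section{Geometric distributions}

\subsection{The situation}

The notation is that of [I], [II] and [V]. We consider a triple $(G,\tG,{\bf a})$ over $\R$ with $\omega$ unitary. For a $K$-triple, the constructions apply to each component and we drop the letter $K$. Haar measures are fixed and omitted. If the triple is quasi-split with inner torsion, we allow a system of functions $B$ as in [II] 1.9, also omitted from the notation. Otherwise we put $B=1$.

The invariant quadratic form of [II] 1.2 makes $\A_\tM=\mathfrak a_\tM(\R)$ a Euclidean space. We transport this form to endoscopic spaces. An element $H\in\A_\tM$ is {\it generic} if no root of $A_\tM$ in $G$ vanishes on it.

We use three known results about distributions with $\tG$-equisingular support.

(1) For $\tM_1\subset\tM$ one has $I_\tM^\tG(\bg^\tM,f)=\sum_\tL d_{\tM_1}^\tG(\tM,\tL)I_{\tM_1}^\tL(\bg,f_{\tL,\omega})$ ([V] lemma 1.3).

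(2) In the quasi-split case with inner torsion, $f\mapsto S_\tM^\tG(\bd,f)$ is stable ([V] theorem 1.4).

(3) For an elliptic relevant endoscopic datum ${\bf M}'=(M',{\cal M}',\tilde\zeta)$ of $\tM$, one has
$$I_\tM^\tG(\tr(\bd),f)=\sum_{\ts\in\tilde\zeta Z_\tM/Z_\tG}i_{\tM'}(\tG,\tG'(\ts))\,S_{{\bf M}'}^{{\bf G}'(\ts)}(\bd,f^{{\bf G}'(\ts)}),$$
where $Z_\tM=Z(\hat M)^{\Gamma_\R,\hat\theta}$.

In the quasi-split case with inner torsion, (3) is [V] proposition 1.13, which rests on [A4]. For a general $K$-triple it is [V] theorem 1.10, proved by [MW] together with [HD]. This general case enters only in parts (v) and (vi) of theorem 1.3.

\subsection{Symbols}

A {\it symbol} for $\tM$ is a triple $c=(\eta,T,\Omega)$. Here $\eta\in\tM(\R)$ is semisimple, $T$ is a maximal torus of $M_\eta$ with $\omega$ trivial on $T(\R)$, and $\Omega\subset\mathfrak t(\R)$ is an open convex cone on which no root of $M_\eta$ vanishes. The character $\omega$ is then locally constant on $G_\eta(\R)$. Put $\h=\mathfrak t(\C)$. For $u$ in the symmetric algebra $S(\h)$, put
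$$[c,u](\varphi)=\lim_{X\to0,\,X\in\Omega}\partial(u)I^\tM(\exp(X)\eta,\omega,\varphi).$$
By [I] 5.2, these distributions span $\Dg(\tM(\R),\omega)$. They do not change when $\Omega$ is shrunk. If $H$ is generic and small and $\tL\supset\tM$, the distribution $\exp(H)[c,u]^\tL$ is equisingular. The definition of [V] 1.3 then reads
$$(1)\qquad I_\tL^\tG(\exp(H)[c,u]^\tL,f)=\lim_{X\to0,\,X\in\Omega}\partial(u)I_\tL^\tG(\exp(H+X)\eta,\omega,f).$$

\subsection{The main theorem}

In 2.2 we attach to each generic $H$ and each $\tL\in{\cal L}(\tM)$ an explicit endomorphism $R^\tL(H)$ of $\Dg(\tM(\R),\omega)$. For small $H$, put
$${\cal I}_\tM^\tG(\bg,H,f)=\sum_{\tL\in{\cal L}(\tM)}I_\tL^\tG\big(\exp(H)(R^\tL(H)\bg)^\tL,f\big).$$

\stm{Theorem}{Let $\bg\in\Dg(\tM(\R),\omega)$ and let $H\in\A_\tM$ be generic.

(i) The limit $I_\tM^\tG(\bg,f;H)=\lim_{t\to0^+}{\cal I}_\tM^\tG(\bg,tH,f)$ exists and depends only on $\R_{>0}H+\A_\tG$. It is integrable on the unit sphere of $\A_\tM^\tG$; let $I_\tM^\tG(\bg,f)$ be its mean. Both are continuous linear forms on $I(\tG(\R),\omega)$.

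(ii) If $\bg$ is equisingular or is an orbital integral, the limit does not depend on $H$ and equals the form defined in [V] 1.3.

(iii) For $\tM_1\subset\tM$ and $\bg_1\in\Dg(\tM_1(\R),\omega)$,
$$I_\tM^\tG(\bg_1^\tM,f;H)=\sum_{\tL\in{\cal L}(\tM_1)}d_{\tM_1}^\tG(\tM,\tL)\,I_{\tM_1}^\tL(\bg_1,f_{\tL,\omega};H).$$

(iv) In the quasi-split case with inner torsion, the usual recursion
$$S_\tM^\tG(\bd,f;H)=I_\tM^\tG(\bd,f;H)-\sum_{s\in Z_\tM/Z_\tG,\,s\neq1}i_\tM(\tG,\tG'(s))S_{\bf M}^{{\bf G}'(s)}(\bd,f^{{\bf G}'(s)};H)$$
defines a stable linear form for every $\bd\in\Dg^{st}(\tM(\R))$.

(v) For a $K$-triple, or in the quasi-split case with inner torsion, the identity 1.1(3) holds for every $\bd\in\Dg^{st}({\bf M}')$, both with the direction $H$ and for the means.

(vi) In the same cases, on $D_{tr-orb}$ and $D^{st}_{tr-orb}$ these forms do not depend on $H$ and equal those of [V] 2.4.}

{\bf Remarks.} (1) In (v), a $K$-triple gives $\tG'(\ts)$ the system $B^\tG$, as in [V] 2.4. Every $\bg$ on a $K$-space is a sum of transfers ([I] 5.7). So (v) says that $I_\tM^{\tG,\cal E}(\bg,f)$ is well defined and equals $I_\tM^\tG(\bg,f)$ for all $\bg\in\Dg(\tM(\R),\omega)$.

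(2) If $a_\tM-a_\tG=1$, the sphere has two points and (iii) passes to the means. By 5.1, this fails in general when $a_\tM-a_\tG=3$. We do not settle the case $a_\tM-a_\tG=2$.

\subsection{Operators on distributions}

Fix $\eta$ and $T$. Put $Z=Z_M(\eta)$, and let ${\cal W}\subset GL(\h)$ be the finite group induced by the normalizer of $T$ in $Z(\C)$. Let $R$ be a linear endomorphism of $S(\h)$ commuting with $\cal W$. By conjugation under $M(\C)$, it makes sense for every symbol whose first term is conjugate to $\eta$.

\stm{Lemma}{The rule $[c,u]\mapsto[c,Ru]$ defines an endomorphism of $\Dg({\cal O},\omega)$, where $\cal O$ is the class of $\eta$.}

Proof. Suppose that $\sum_i[c_i,u_i]=0$. We may assume that every $c_i$ has first term $\eta$. There is a differential operator $\delta$ on $\h$, with polynomial coefficients, such that
$$(\partial(Ru)\psi)(0)=(\partial(u)\delta\psi)(0)$$
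for all $\psi$ and all $u$ of degree at most $\max\deg u_i$. By averaging, we may take $\delta$ invariant under $\cal W$.

For any finite linear group, the invariant differential operators are generated by the invariant polynomials and the invariant operators with constant coefficients ([LS]). By Chevalley's theorem, these generators extend to $Z$-invariant ones on $\mathfrak m_\eta$. Let $J(X,\phi)$ be the normalized orbital integral on $\mathfrak m_\eta(\R)$. Harish-Chandra's formula $J(X,\partial(z)\phi)=\partial(z|_\h)J(X,\phi)$ then provides a $Z$-invariant differential operator $\underline\delta$ on $\mathfrak m_\eta$ such that
$$J(X,\underline\delta\phi)=\delta J(X,\phi).$$

By Harish-Chandra descent, the germs at $0$ of the functions $I^\tM(\exp(X)\eta,\omega,\varphi)$ are exactly those germs $J(X,\phi)$ which transform under $Z(\R)$ as $\omega$ prescribes. This set of germs is therefore stable under $\delta$. Hence $\sum_i[c_i,Ru_i]=0$. $\square$

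\subsection{The action on orbital integrals}

\stm{Lemma}{Let $\bg$ be the orbital integral of $\exp(N)\eta$, with $N\in\mathfrak m_\eta(\R)$ nilpotent. Suppose that $R$ lowers degrees by exactly $d$. If $d>0$, then $R\bg=0$. If $d=0$, then $R\bg$ is a scalar multiple of $\bg$. The scalar is the one obtained for the group $M_\eta$, the element $\exp(N)$ and $\omega=1$.}

Proof. We recall a standard fact ([BV] \S3). Let $\tau$ be a distribution on $\mathfrak m_\eta(\R)$ with nilpotent support, invariant under $M_\eta(\R)^0$, and such that $\tau(\phi(t\,\cdot))=t^e\tau(\phi)$. If $O'$ is an orbit open in its support, then
$$(1)\qquad e\geq-\dim(O')/2,$$
and equality forces $\tau$ to be a measure on $O'$ near $O'$. Indeed, on a Slodowy slice $\tau$ is a combination of derivatives of the Dirac measure, and each derivative raises $e$ by at least $1$.

Descent turns $\bg$ into the $\omega$-equivariant measure $\mu$ on the orbit $O$ of $N$, and $R\bg$ into $\mu\circ\underline\delta$. We may take $\underline\delta$ homogeneous. Then $\mu\circ\underline\delta$ is supported in $\bar O$ and has exponent $-\dim(O)/2-d$. If $d>0$, it vanishes by (1). If $d=0$, it equals a multiple $m\mu$ near $O$. The difference is supported on smaller orbits, so it vanishes by (1). Finally, $m$ can be read off near $N$, where $\omega$ plays no role. $\square$

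\section{A limit formula}

\subsection{Nilpotent coupling constants}

Fix a symbol $c=(\eta,T,\Omega)$. Let $\Sigma$ be the set of roots of $T$ in $G_\eta$, taken up to sign, and let $W$ be its Weyl group. Let $\check\alpha_\tM\in\A_\tM$ be the projection of the coroot $\check\alpha$. It is zero exactly when $\alpha$ is a root of $M_\eta$.

A subset $F\subset\Sigma$ is {\it free} if the $\check\alpha_\tM$, $\alpha\in F$, are linearly independent. They then span $\A_\tM^{\tM_F}$ for a Levi space $\tM_F$. Let $\vol(F)$ be the volume of the parallelotope that they generate.

Let $A$ be the commutative algebra with basis $(e_\tL)_{\tL\in{\cal L}(\tM)}$ and product
$$e_\tL e_{\tL'}=d_\tM^{\tL''}(\tL,\tL')\,e_{\tL''},\qquad\text{where }\A_{\tL''}=\A_\tL\cap\A_{\tL'}.$$
Its unit is $e_\tM$, and the other basis elements are nilpotent. Put $k_\alpha=|\check\alpha_\tM|\,e_{\tM_{\{\alpha\}}}$, with $k_\alpha=0$ if $\check\alpha_\tM=0$. Then $\prod_{\alpha\in F}k_\alpha$ equals $\vol(F)e_{\tM_F}$ if $F$ is free, and $0$ otherwise. Since $s_\alpha\check\beta-\check\beta$ is a multiple of $\check\alpha$, we have
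$$(1)\qquad k_\alpha^2=0,\qquad k_\alpha k_\beta=k_\alpha k_{s_\alpha\beta}.$$
Let the reflections act on $S(\h)\otimes A$ through the first factor. By (1),

(2) $k_\alpha s_\alpha$ commutes with $\sum_\beta x_\beta k_\beta s_\beta$ whenever the scalars $x_\beta$ satisfy $x_{s_\alpha\beta}=x_\beta$.

In particular, it commutes with the nilpotent operator $\kappa=\sum_\beta k_\beta s_\beta$.

\subsection{The operators $D_u$ and $R_F$}

For $\xi\in\h$, consider the operator
$$\nabla_\xi=\partial(\xi)+\xi-\sum_{\alpha\in\Sigma}\frac{\alpha(\xi)}{\alpha(X)}\,k_\alpha s_\alpha.$$
It acts on rational functions of $X\in\h$ with values in $S(\h)\otimes A$, and $\xi$ denotes multiplication in $S(\h)$.

These operators commute. The cross terms cancel because $[\xi,s_\alpha]=\alpha(\xi)\check\alpha s_\alpha$. The form $\sum k_\alpha s_\alpha\,d\alpha/\alpha$ is flat by Kohno's criterion, which asks that $k_\alpha s_\alpha$ commute with the sum of the $k_\beta s_\beta$ over any plane containing $\alpha$. This follows from 2.1(2).

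We thus have a module over the ring of differential operators on $\h$ with rational $A$-valued coefficients. It is free on the generator $1$, since $\nabla_{\xi_1}\cdots\nabla_{\xi_m}1$ has leading term $\xi_1\cdots\xi_m$. For $u\in S(\h)\otimes A$, let $D_u$ be the operator such that $D_u\cdot1=u$. Then $D_1=1$ and
$$(1)\qquad D_{\xi u}=\partial(\xi)D_u+\sum_\alpha k_\alpha\frac{\alpha(\xi)}{\alpha}D_{s_\alpha u}.$$
For homogeneous $u\in S(\h)$, the operator $D_u$ is homogeneous with principal part $\partial(u)$. Multiplication by $z\in S(\h)^W$ commutes with the $\nabla_\xi$, so
$$(2)\qquad D_{zu}=D_uD_z.$$

Fix a non-degenerate invariant form on $\mathfrak g_\eta$. Let $z_2\in S(\h)^W$ be the corresponding quadratic element and $\Delta=\partial(z_2)$. Then
$$(3)\qquad D_{z_2}=\Delta-\sum_\alpha k_\alpha\frac{(\alpha,\alpha)}{\alpha^2}.$$
Indeed, (1) gives this expression minus $\sum_{\alpha,\beta}k_\alpha k_\beta(\alpha,\beta)/\alpha\beta$. By 2.1(1), the last sum has at most simple poles, and its residue along $\alpha=0$ cancels under $\beta\mapsto s_\alpha\beta$. Being homogeneous of degree $-2$, it is zero.

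Now put
$$\Lambda(X)=\sum_\alpha\log\big|2\alpha(X)/B(\alpha)\big|\,k_\alpha s_\alpha.$$
For $u\in S(\h)$, define $R(X)u\in S(\h)\otimes A$ as follows. Form $u'=e^{\Lambda(X)}u$. Then $\partial(R(X)u)$ is the operator $D_{u'}$ with its coefficients frozen at $X$.

To separate the contributions of the roots, regard the $k_\alpha$ for a moment as independent commuting variables. Formula (1) defines $D_u$ on the tensor algebra, hence on $S(\h)$ by symmetrization. Let $R_F(X)$ be the coefficient of $\prod_{\alpha\in F}k_\alpha$ in the resulting $R(X)$. Back in $A$, we get
$$R(X)=\sum_{\tL}R^\tL(X)\,e_\tL,\qquad R^\tL(X)=\sum_{F\text{ free},\ \tM_F=\tL}\vol(F)\,R_F(X).$$
We have $R_\emptyset=1$. The recursion (1) also shows that

(4) $R_F(X)$ depends only on the reflections $s_\alpha$ and the linear forms $\pm\alpha/B(\alpha)$, for $\alpha\in F$;

(5) if $b\in\h^*$ vanishes on $\check\alpha$ for all $\alpha\in F$, then $R_F(X)$ commutes with the automorphism $\xi\mapsto\xi+b(\xi)$ of $S(\h)$.

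Let $H\in\A_\tM$ be generic. The group $\cal W$ fixes $H$ and permutes $\Sigma$, preserving $B$ and the $k_\alpha$. So $R^\tL(H)$ commutes with $\cal W$, and it acts on distributions by lemma 1.4. This is the operator announced in 1.3.

\subsection{The differential equations}

Let $v_\tL$ be Arthur's weight function. For $\phi\in C_c^\infty(G(\R)\times\mathfrak g_\eta(\R))$ and regular $X\in\mathfrak t(\R)$, put
$$\Phi_\tL(X,\phi)=|D^{G_\eta}(X)|^{1/2}\int_{G(\R)}\int_{T(\R)\backslash G_\eta(\R)}\omega(x)\,\phi(y,ad_{x^{-1}}X)\,v_\tL(xy)\,dx\,dy.$$
The quotient $D^\tG(\exp(X)\eta)/|D^{G_\eta}(X)|$ extends to a smooth positive invariant function near $0$ in $\mathfrak g_\eta(\R)$. Together with Harish-Chandra's compactness lemma ([A2] lemma 2.1), this gives

(1) for each $f$ there is a $\phi$ such that $J_\tL^\tG(\exp(X)\eta,\omega,f)=\Phi_\tL(X,\phi)$ for all $\tL\in{\cal L}(\tM)$ and all regular $X$ near $0$.

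We regard $\Phi=(\Phi_\tL)$ as a function with values in the $A$-module $A^*$, by $\Phi(e_\tL)=\Phi_\tL$. We identify $S(\h)^W$ with the invariants of $S(\mathfrak g_\eta)$, acting on the second variable of $\phi$.

\stm{Proposition}{For $z\in S(\h)^W$, we have $\Phi(X,\partial(z)\phi)=D_z\Phi(X,\phi)$.}

Proof. First take $z=z_2$. Choose root vectors with $(E_\alpha,E_{-\alpha})=1$. Their bracket is $\alpha^\sharp=\frac12(\alpha,\alpha)\check\alpha$. Let $L_Y$ be the derivative in $x$ along left translation by $\exp(sY)$, and put
$$\Theta_\alpha=L_{E_\alpha}L_{E_{-\alpha}}+L_{E_{-\alpha}}L_{E_\alpha}.$$
This is a formally self-adjoint operator on $T(\R)\backslash G_\eta(\R)$. For $\psi(x,X)=\phi(y,ad_{x^{-1}}X)$, the chain rule gives
$$(\partial(z_2)\phi)(y,ad_{x^{-1}}X)=\Big(\Delta+\sum_\alpha\frac2\alpha\,\partial(\alpha^\sharp)-\sum_\alpha\frac{\Theta_\alpha}{\alpha^2}\Big)\psi.$$
Conjugation by $|D^{G_\eta}|^{1/2}$ turns the first two terms into $\Delta$. In the last term we integrate by parts, using that $\omega$ is locally constant. By 2.2(3), it remains to prove
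$$(2)\qquad\Theta_\alpha v_\tL=(\alpha,\alpha)\,|\check\alpha_\tL|\,v_{\tL'},\qquad\text{where }k_\alpha e_\tL=|\check\alpha_\tL|\,e_{\tL'}.$$

If $\check\alpha_\tL=0$, both sides vanish, because $v_\tL$ is left invariant under $L(\R)$. Otherwise, let $\tilde Q\in{\cal P}(\tL)$ and $v_{\tilde Q}=e^{-\lambda(H_{\tilde Q})}$. Let $\epsilon_{\tilde Q}$ be the sign of $\alpha$ relative to $\tilde Q$. The function $v_{\tilde Q}$ is killed by $L_{E_{\epsilon_{\tilde Q}\alpha}}$, and $[L_Y,L_{Y'}]=-L_{[Y,Y']}$. Therefore
$$\Theta_\alpha v_{\tilde Q}=\tfrac12(\alpha,\alpha)\,\epsilon_{\tilde Q}\,\lambda(\check\alpha_\tL)\,v_{\tilde Q}.$$
Recall that $v_\tL$ is the volume of the polytope with vertices $-H_{\tilde Q}$. So $\Theta_\alpha v_\tL$ is $\frac12(\alpha,\alpha)$ times the derivative at $s=0$ of the volume of the sum of this polytope and the segment $[-s\check\alpha_\tL,s\check\alpha_\tL]$. That derivative is $2|\check\alpha_\tL|$ times the volume of the projection along $\check\alpha_\tL$, which is $v_{\tL'}$. This proves (2).

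Now let $z$ be homogeneous of degree $d$, and let $z^*$ be the corresponding invariant polynomial. We follow [He]. The operators $D_{z_2}$ and $z_2^*$ generate a copy of $\mathfrak{sl}_2$. For its adjoint action, $D_z$ is a lowest weight vector of weight $-d$, by 2.2(2). The principal part of $D_z$ gives $ad(z_2^*)^dD_z=(-2)^dd!\,z^*$. Hence
$$D_z=(2^dd!)^{-1}ad(D_{z_2})^d(z^*).$$
The same formula expresses $\partial(z)$ through $\partial(z_2)$ and $z^*$ on $\mathfrak g_\eta$. Since $\Phi(X,z^*\phi)=z^*(X)\Phi(X,\phi)$, the proposition follows. $\square$

\subsection{A first estimate}

Let $\mathfrak z'$ be the set of $H$ in the centre of $\mathfrak m_\eta(\R)$ on which no root outside $M_\eta$ vanishes. It contains the generic elements of $\A_\tM$.

\stm{Lemma}{Fix $u\in S(\h)$ and a compact subset of $G(\R)\times\mathfrak g_\eta(\R)$. There is an $N$ such that, for each $\phi$ supported in this set,
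$$\lim_{X\to0,\,X\in\Omega}\partial(u)\Phi_\tL(tH+X,\phi)=O(t^{-N})\qquad(t\to0^+),$$
locally uniformly for $H\in\mathfrak z'$.}

Proof. Choose a parabolic subgroup $M_\eta U$ of $G_\eta$ and a maximal compact subgroup $K_\eta$ adapted to it. Put $p(Y)=\det(ad\,Y|\mathfrak u)$ for $Y\in\mathfrak m_\eta$. When $p(Y)\neq0$, define $n(Y,V)\in U$ by $ad_{n^{-1}}Y=Y+V$. It is polynomial in $Y$, $V$ and $p(Y)^{-1}$. The Iwasawa decomposition gives $\Phi_\tL(X,\phi)=J(X,\psi)$, where
$$\psi(Y)=\int_{G(\R)}\int_{K_\eta}\int_{\mathfrak u(\R)}\omega(k)\,\phi(y,ad_{k^{-1}}(Y+V))\,v_\tL(n(Y,V)ky)\,dV\,dk\,dy.$$
The weight is a polynomial in logarithms of norms $\|\rho(g^{-1})w\|$, for rational representations $\rho$. So each of its derivatives has polynomial growth. Thus $\psi$ has bounded support, and its derivatives of order $m$ are $O(|p|^{-N_m})$ with $N_m$ independent of $\phi$.

Take $\chi\in C_c^\infty(]\frac12,2[)$ equal to $1$ near $1$. Multiply $\psi$ by the invariant function $\chi(p(Y)/p(tH))$. This does not change $J(X,\psi)$ near $tH$. It produces a smooth function whose $C^m$ norm is $O(t^{-N'_m})$. By Harish-Chandra's theorem ([Va] part I, \S3), $\sup_X|\partial(u)J(X,\cdot)|$ is bounded by a $C^m$ norm on functions with a given compact support. $\square$

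\subsection{Proof of theorem 1.3(i)}

Let now $\Phi$ be the $A^*$-valued function with components $I_\tL^\tG(\exp(X)\eta,\omega,f)$. For small $H\in\mathfrak z'$ and $u\in S(\h)\otimes A$, put
$$\Psi(H)(u)=\lim_{X\to0,\,X\in\Omega}(D_u\Phi)(H+X)(e_\tM).$$
By 1.2(1) and the definition of $R$,
$$(1)\qquad{\cal I}_\tM^\tG([c,u],H,f)=\Psi(H)(e^{\Lambda(H)}u).$$
By 2.2(1), for $\xi$ in the centre of $\mathfrak m_\eta(\R)$,
$$(2)\qquad\partial(\xi)\Psi(H)(u)=\Psi(H)\Big(\xi u-\sum_\alpha\frac{\alpha(\xi)}{\alpha(H)}k_\alpha s_\alpha u\Big).$$
Let us show that

(3) there is an $N$, {\it independent of $u$}, such that $\Psi(tH)(u)=O(t^{-N})$.

Unwind the recursion that defines $I$ from $J$. It writes $\Phi$ as a finite sum of families $(J_\tL^{\tL'}(\exp(X)\eta,\omega,f'))_{\tL\subset\tL'}$, extended by zero for $\tL\not\subset\tL'$. On such a family, $D_u$ acts as the analogous operator for $\tL'$. By 2.3(1), we may therefore assume that $\Phi=\Phi(\cdot,\phi)$. Write $S(\h)=\sum_iS(\h)^Wu_i$, with finitely many $u_i$. By 2.2(2) and proposition 2.3,
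$$D_{zu_i}\Phi(\cdot,\phi)=D_{u_i}\Phi(\cdot,\partial(z)\phi).$$
Since $\partial(z)$ does not increase supports, lemma 2.4 gives (3).

Equation (2) yields
$$\frac d{dt}\,\Psi(tH)(t^\kappa u)=\Psi(tH)(H\,t^\kappa u).$$
Here $t^{\pm\kappa}$ is a polynomial in $\log t$. If $N\geq1$, integrating this equation replaces $N$ by $N-\frac12$ in (3), for all $u$ at once. After finitely many steps we have $N<1$, and the right side is integrable. So
$$C(H)(u)=\lim_{t\to0^+}\Psi(tH)(t^\kappa u)$$
exists, locally uniformly on $\mathfrak z'$. Passing to the limit in (2), and using 2.1(2), we obtain
$$(4)\qquad dC(u)=-C\Big(\sum_\alpha\frac{d\alpha}\alpha\,k_\alpha s_\alpha u\Big).$$
Since $e^{\Lambda(tH)}=t^\kappa e^{\Lambda(H)}$, the limit in the theorem exists, and
$$(5)\qquad I_\tM^\tG([c,u],f;H)=C(H)(e^{\Lambda(H)}u).$$

By (4), this is invariant under $\A_\tG$. The system (4) is nilpotent, so it is solved by finitely many iterated integrals. We integrate along segments inside a chamber of $\A_\tM$, on which each $|\alpha|$ is monotone. This bounds (5) by a polynomial in the $|\log|\alpha(H)||$, which is integrable on the sphere. Continuity in $f$, for the limit and for the mean, follows from the Banach--Steinhaus theorem. $\square$

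\section{Orbital integrals and induction}

\subsection{Proof of theorem 1.3(ii)}

If $G_\eta=M_\eta$, the only free set is empty and the assertion is clear. Let $\bg$ be the orbital integral of $\exp(N)\eta$.

We recall the definition of [II] 1.4--1.9. Let $\beta$ run over the non-zero restrictions to $\A_{M_\eta}$ of the forms $\pm\alpha/B(\alpha)$. The corresponding coroots project to positive multiples of one unit vector $\nu_\beta\in\A_{M_\eta}$. There is a group $G_\beta$, having $M_\eta$ as a maximal Levi, whose roots are the $\alpha$ such that $\alpha/B(\alpha)$ restricts to an element of ${\mathbb Z}\beta$. Let $\mu$ be the orbital integral of $\exp(N)$ on $M_\eta(\R)$. The vectors $\rho(\beta,\exp N)=r(\beta)\nu_\beta$ of [II] are determined by the following property:

(1) $\sum_{n\geq1}r(n\beta)$ is Arthur's coefficient for $G_\beta$, that is, the unique $r$ such that
$$I_{M_\eta}^{G_\beta}(\exp(tH)\mu,\varphi)+r\log(t)\,I^{G_\beta}(\exp(tH)\mu^{G_\beta},\varphi)$$
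converges for all $\varphi$ as $t\to0^+$.

The classical weighted orbital integral is the limit of
$$\sum_\tL r_\tM^\tL(\gamma,\exp tH)\,I_\tL^\tG(\exp(tH)\bg^\tL,f).$$
The number $r_\tM^\tL(\gamma,\exp H)$ is the volume attached to a sum of segments, one for each pair $\pm\beta$. It is therefore the coefficient of $e_\tL$ in
$$(2)\qquad\exp\Big(\sum_{\pm\beta}r(\beta)\log|e^{\beta(H)}-e^{-\beta(H)}|\,k(\nu_\beta)\Big).$$
Here $k(\nu_\beta)\in A$ is defined from $\nu_\beta$ as $k_\alpha$ is from $\check\alpha$.

We compare this with our definition. Consider $\sum|\check\alpha_{M_\eta}|\,s_\alpha$, summed over the $\alpha$ such that $\alpha/B(\alpha)$ restricts to $\beta$. This operator commutes with the Weyl group of $M_\eta$ and preserves degrees. By lemma 1.5, it acts on $\mu$ by a scalar $m(\beta)$. The map $u\mapsto D_u$, frozen at $H$, is the identity plus equivariant terms of negative degree. By the same lemma, it acts trivially on $\bg$. So $R(H)$ acts on $\bg$ by the scalar
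$$(3)\qquad\exp\Big(\sum_{\pm\beta}m(\beta)\log|2\beta(H)|\,k(\nu_\beta)\Big).$$

Apply this, and theorem 1.3(i), to the group $G_\beta$. The uniqueness in (1) gives $\sum_nm(n\beta)=\sum_nr(n\beta)$ for every $\beta$. Hence $m=r$. At $tH$, the expressions (2) and (3) then differ by $O(t)$. By 2.5 and lemma 1.5, the integrals that they multiply grow at most like a power of $|\log t|$. So the two limits agree. $\square$

\subsection{Proof of theorem 1.3(iii)}

Take $\bg_1=[c,u]$, and shrink $\Omega$ so that $c$ is also a symbol for $\tM$. Then $\bg_1^\tM$ is the distribution $[c,u]$ on $\tM(\R)$.

A set $F$ free for $\tM$ is free for $\tM_1$. It defines a Levi space $\tM_{1,F}\subset\tM_F$ and a volume $\vol_1(F)$. In the term of ${\cal I}_\tM^\tG(\bg_1^\tM,H,f)$ indexed by $F$, apply 1.1(1) to $\tM_{1,F}\subset\tM_F$. For $\tL\supset\tM_{1,F}$ we have
$$\vol(F)\,d_{\tM_{1,F}}^\tG(\tM_F,\tL)=\vol_1(F)\,d_{\tM_1}^\tG(\tM,\tL).$$
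Indeed, the projection $\A_{\tM_1}^\tL\to\A_\tM^\tG$ is block triangular with respect to the spans of $F$.

Conversely, suppose that this projection is bijective. Then every set of roots of $L_\eta$ free for $\tM_1$ is free for $\tM$, and $H$ is generic for $(\tL,\tM_1)$. By 2.2(4), the same operator $R_F(H)$ occurs on both sides. So formula (iii) holds for the expressions $\cal I$, and it passes to the limit. $\square$

\section{Stabilization}

\subsection{Stable symbols}

Let ${\bf M}'$ be as in 1.1(3), with auxiliary data $M_1',\dots,\Delta_1$. By [I] 2.8 (see [V] 4.1), there is a linear form $b$ on $\mathfrak m_1'$, zero on the derived algebra, such that
$$e^{-b(X_1)}\Delta_1(\exp(X_1)\epsilon_1,\exp(X)\eta)$$
is locally constant on pairs of corresponding regular elements.

We adopt the following convention. Before differentiating a stable orbital integral at $\exp(X_1)\epsilon_1$, weighted or not, we multiply it by $e^{-b(X_1)}$. The product depends only on the image of $X_1$ in $\mathfrak m'$. A change of auxiliary data multiplies it by a constant, since the transition function is the quotient of the two transfer factors.

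With this convention, a symbol $c'=(\epsilon,T',\Omega)$ for $\tM'$ and an element $u\in S(\mathfrak t'(\C))$ define a distribution $[c',u]^{st}$ as in 1.2. These span $\Dg^{st}({\bf M}')$ ([I] 5.5). Lemma 1.4 holds for them with the same proof, using stable descent ([I] 4.8). After shrinking $\Omega$, the definition of transfer gives
$$(1)\qquad\tr([c',u]^{st})=\sum_j\Delta_j\,[c_j,u].$$
The constants $\Delta_j$ do not depend on $u$, and the sum may be empty. The Lie algebra of the torus of each $c_j$ is identified with $\mathfrak t'$ through a diagram.

If the auxiliary data come from ${\bf G}'(\ts)$, then $b$ vanishes on all coroots of $G'(\ts)_1$. By 2.2(5), our convention is then compatible with the operators $R_F$ of that group.

For any triple and any $\tL\supset\tM$, the group $Z_\tM/Z_\tL$ is a complex torus. Its characters form a lattice in $\A_\tM^\tL$. Let $v(\tM,\tL)$ be the covolume of this lattice. For $\bd=[c',u]^{st}$ and ${\bf G}'={\bf G}'(\ts)$, put
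$${\cal S}_{{\bf M}'}^{{\bf G}'}(\bd,H,f')=\sum_Fv(\tM',\tM'_F)\,S_{{\bf M}'_F}^{{\bf G}'}\big(\exp(H)([c',R_F(H)u]^{st})^{{\bf M}'_F},f'\big),$$
where $F$ runs over the free sets of roots of $G'_\epsilon$. Grouping the terms according to $\tM'_F$ and using lemma 1.4, we see that this depends only on $\bd$. By 1.1(2), it is stable in $f'$. We define ${\cal S}_\tM^\tG$ in the same way for any quasi-split triple with inner torsion.

\subsection{A counting lemma}

Choose $\eta\in\tM(\C)$ corresponding to $\epsilon$, and identify the root system $\Sigma$ of $G_\eta$ with a subset of $\mathfrak t'(\C)^*$. The definitions of 2.1 do not require $\eta$ to be real. Write $\ts=s\hat\theta$ with $s\in\hat T$, and regard the coroots of $G_\eta$ as characters of $\hat T$. Then

(1) the forms $\beta/B(\beta)$, for $\beta$ a root of $G'(\ts)_\epsilon$, are the forms $\alpha/B(\alpha)$ for $\alpha\in\Sigma$ with $\check\alpha(s)=1$, and the reflections correspond.

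In the quasi-split case with inner torsion this is immediate. In general it restates conditions (e), (f), (g) of [V] 5.5. Indeed, by [W] 3.3, a root $\alpha_{res}$ of $G_\eta$ has coroot $N\check\alpha$ if $\alpha$ is of type 1 or 3, and $2N\check\alpha$ if $\alpha$ is of type 2.

Write $\ts\perp F$ if $\check\alpha(s)=1$ for all $\alpha\in F$. Suppose that $F$ is free, and put $\tL=\tM_F$. This condition then depends only on $\ts$ modulo $Z_\tL$. It implies that ${\bf L}'(\ts)$ is elliptic, with underlying space $\tM'_F$.

\stm{Lemma}{We have $\displaystyle\sum_{\ts\in\tilde\zeta Z_\tM/Z_\tL,\ \ts\perp F}i_{\tM'}(\tL,\tL'(\ts))\,v(\tM',\tL'(\ts))=\vol(F)$.}

Proof. By definition, $i_{\tM'}(\tL,\tL'(\ts))^{-1}$ is the degree of the isogeny
$$Z_\tM/Z_\tL\to Z(\hat M')^{\Gamma_\R}/Z(\hat L'(\ts))^{\Gamma_\R}.$$
This degree is the ratio of the covolumes of the two character lattices. So every term of the sum equals $v(\tM,\tL)$.

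The coroots of $F$ define an isogeny $Z_\tM/Z_\tL\to(\C^\times)^F$ of degree $\vol(F)/v(\tM,\tL)$. The sum runs over one of its fibres. $\square$

\subsection{End of the proof of the theorem}

\stm{Proposition}{For $H$ generic and small, and $\bd\in\Dg^{st}({\bf M}')$,
$$\sum_{\ts\in\tilde\zeta Z_\tM/Z_\tG}i_{\tM'}(\tG,\tG'(\ts))\,{\cal S}_{{\bf M}'}^{{\bf G}'(\ts)}(\bd,H,f^{{\bf G}'(\ts)})={\cal I}_\tM^\tG(\tr(\bd),H,f).$$}

Proof. Take $\bd=[c',u]^{st}$. By 4.2(1), the left side is a sum over pairs $(F,\ts)$, with $F\subset\Sigma$ free and $\ts\perp F$. By 2.2(4), the distribution $\bd_F=\exp(H)[c',R_F(H)u]^{st}$ does not depend on $\ts$. It is equisingular.

Fix $F$ and put $\tL=\tM_F$. We have
$$i_{\tM'}(\tG,\tG'(\ts))=i_{\tM'}(\tL,\tL'(\ts))\,i_{\tL'(\ts)}(\tG,\tG'(\ts)).$$
Sum first over a coset of $Z_\tL/Z_\tG$, and apply 1.1(3) to $\tL$ and ${\bf L}'(\ts)$. Since transfer commutes with induction, the result is
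$$i_{\tM'}(\tL,\tL'(\ts))\,v(\tM',\tL'(\ts))\,I_\tL^\tG(\tr(\bd_F)^\tL,f).$$
By lemma 4.2, the sum over the cosets is $\vol(F)\,I_\tL^\tG(\tr(\bd_F)^\tL,f)$. By 4.1(1), the sum of these terms over $F$ is the right side. $\square$

Consider a quasi-split triple with inner torsion, and take ${\bf M}'={\bf M}$. The proposition expresses ${\cal S}_\tM^\tG$ through ${\cal I}_\tM^\tG$ and the terms with $s\neq1$. We argue by induction on $\dim G_{SC}$. We find that ${\cal S}_\tM^\tG(\bd,tH,f)$ converges as $t\to0^+$, and that its limit satisfies the recursion (iv). The factor $e^{-b(tH_1)}$ of 4.1 tends to $1$ and does not affect this. The limit is stable, because $\cal S$ is. It is independent of auxiliary data for the same reason, and it inherits the properties in (i) from the recursion. This proves (iv).

Letting $t\to0^+$ in the proposition gives (v) with the direction $H$. Only elliptic data contribute, and for these $\A_\tM^\tG\to\A_{M'}^{G'(\ts)}$ is an isometry. So (v) passes to the means.

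Finally, $D_{tr-orb}$ is spanned by orbital integrals and by transfers of elements of $D_{tr-orb}^{st}({\bf M}')$, with $M'\neq M$ in the quasi-split case. So the forms of [V] are determined recursively by conditions (1), (2) and (12) of [V] 2.4. Our forms satisfy these conditions by (ii), (v) and (iv). This proves (vi). $\square$

\section{The case of complex groups}

\subsection{An obstruction to descent}

Let $G$ be a complex reductive group, viewed as a real group, with $\tG=G$ and $\omega=1$. Let $T$ be a maximal torus, so that $\h=\mathfrak t\oplus\bar{\mathfrak t}$. For $u\in S(\h)$, write $[u]$ for the corresponding distribution at $1\in T$.

\stm{Theorem}{There is no family of linear forms $E_T^G(u,\cdot)$ on $I(G)$, indexed by all such pairs $(G,T)$ and linear in $u\in S(\h)$, with the following properties.

(a) It is compatible with isomorphisms of pairs $(G,T)$.

(b) It is compatible with the centre: if $u=u_Zu'$, with $u_Z$ coming from the centre and $u'$ from $T_{sc}$, then $E_T^G(u,f)=E_{T_{sc}}^{G_{SC}}(u',f')$, where $f'$ is the pull-back of $\partial(u_Z)f$ to $G_{SC}$.

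(c) Whenever $[u]^M$ is an orbital integral on a Levi $M\supset T$,
$$I_M^G([u]^M,f)=\sum_{L\in{\cal L}(T)}d_T^G(M,L)\,E_T^L(u,f_L).$$}

Measures are understood to correspond in (a) and (b). An extension to $\Dg$ that agrees with Arthur's definition and satisfies the descent formula would give (c). So the direction $H$ cannot be removed from theorem 1.3(iii) by any choice satisfying (a) and (b).

We use only simply laced groups. We give coroots the squared length $2$ and identify them with roots. Our means $I_T^G([u],f)$ satisfy (a). They also satisfy (b). Indeed, the regular integrals do, because the weight functions and the weighted characters of the principal series pull back under $Z(G)^0\times G_{SC}\to G$. Moreover $R(H)$ commutes with multiplication by $u_Z$, by 2.2(1).

For $v\in\A_T$, put $u_v=v\otimes\bar v\in\mathfrak t\otimes\bar{\mathfrak t}\subset S^2(\h)$. If $G_{SC}$ is simple, Weyl invariance gives a linear form $c(f)$ such that $[u_v]^G(f)=c(f)|v|^2$ for $v\in\A_T^G$.

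\subsection{A trilogarithm}

Put $\{g;h\}=g\,dh-2h\,dg$. We have
$$(1)\qquad\{a;bc\}+\{b;ca\}+\{c;ab\}=0,\qquad\text{in particular }\{a;a^2\}=0.$$
Let $\cal L$ be the continuous function on $\R$ with ${\cal L}(0)=0$ and
$$d{\cal L}=-\tfrac12\{\log|1-x|\,;\,(\log|x|)^2\}.$$
Then
$${\cal L}(1)=-\int_0^1\frac{(\log x)^2}{1-x}\,dx-\int_0^1\frac{\log x\,\log(1-x)}x\,dx=-3\zeta(3).$$
Differentiating and using (1), we find
$$(2)\qquad{\cal L}(1/x)={\cal L}(x),\qquad{\cal L}(x)+{\cal L}(1-x)+{\cal L}(1-1/x)={\cal L}(1).$$
In particular ${\cal L}(\infty)=0$. For real $y_1,\dots,y_4$ with sum zero, indices being taken modulo $4$, put
$$K(y_1,y_2,y_3,y_4)={\cal L}(1)+{\cal L}\Big(\frac{y_1y_3}{y_2y_4}\Big)-\sum_i{\cal L}\Big(-\frac{y_i}{y_{i+1}}\Big).$$

Consider the root system $A_3$, with $X=(z_1,\dots,z_4)$, and put $\ell_\alpha=\log|2\alpha(X)|$. Let $w$ run over the three $4$-cycles taken up to inversion. For $w=(1234)$, put
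$$K_w(X)=K(z_1-z_2,\,z_2-z_3,\,z_3-z_4,\,z_4-z_1),\qquad\varepsilon_w=\tfrac12(1,-1,1,-1).$$
Define $K_w$ and $\varepsilon_w$ for the other $w$ by permuting the indices. Each $K_w$ is continuous at generic points of the walls. Apply (2) to the cross-ratio of the four points and to each of the four triples of points. This gives
$$(3)\qquad\sum_wK_w=(3+1-4)\,{\cal L}(1)=0.$$

\stm{Lemma}{We have $dK_w=\displaystyle\sum_{s_as_bs_c=w^{\pm1}}\ell_a(\ell_b\,d\ell_c-\ell_c\,d\ell_b)$.}

Proof. Place the four points at the vertices of a square. Let $\ell_1,\dots,\ell_4$ correspond to the sides $y_i$, and let $\delta_1,\delta_2$ correspond to the diagonals $y_1+y_2$ and $y_2+y_3$. The $32$ factorizations of $w^{\pm1}$ are of three kinds:

-- three sides, with the middle side in the middle position;

-- a diagonal in the middle position, with the two sides at one of its ends;

-- a diagonal in the first or last position, with two opposite sides.

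Summing them, we find that the right side is
$$\sum_i\{\ell_i;\ell_{i-1}\ell_{i+1}\}+\{\delta_1;(\ell_1-\ell_2)(\ell_4-\ell_3)\}+\{\delta_2;(\ell_1-\ell_4)(\ell_2-\ell_3)\}.$$

On the other side, $y_2y_4-y_1y_3=-(y_1+y_2)(y_2+y_3)$. Put $l=\ell_1-\ell_2+\ell_3-\ell_4$, and read the index of $\delta$ modulo $2$. Using $\{a;a^2\}=0$, we get
$$dK_w=-\tfrac12\Big\{\delta_1+\delta_2-\tfrac12\sum_i\ell_i\,;\,l^2\Big\}+\tfrac12\sum_i\big\{\delta_i-\tfrac12(\ell_i+\ell_{i+1})\,;\,(\ell_i-\ell_{i+1})^2\big\}.$$
The terms in $\delta_1$ and $\delta_2$ are the required ones. The remaining terms form the cyclic sum of
$$\tfrac14\{\ell_1\,;\,\ell_3^2-\ell_1^2+2\ell_1\ell_3+2\ell_2\ell_4-2\ell_2\ell_3-2\ell_3\ell_4\}.$$
By (1), this sum equals $\sum_i\{\ell_i;\ell_{i-1}\ell_{i+1}\}$. $\square$

\subsection{Dependence on the direction in rank three}

\stm{Lemma}{Suppose that $G$ has semisimple rank three and simple factors of type $A$. Let $v\in\A_T$, and let $X\in\A_T$ be regular. Then $I_T^G([u_v],f;X)-I_T^G([u_v],f)$ is zero unless $G$ is of type $A_3$. In type $A_3$ it equals
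$$c_0\,c(f)\sum_w(v,\varepsilon_w)^2K_w(X),$$
where $c_0>0$ is an absolute constant.}

Proof. Take $M=T$ in 2.5. The function $C$ is defined on all the regular elements of $\mathfrak t$. The roots come in pairs $\alpha,\bar\alpha$, with $k_{\bar\alpha}=k_\alpha$. On $\mathfrak t\otimes\bar{\mathfrak t}\otimes A$ we therefore have
$$\Lambda=\sum_\alpha\ell_\alpha Y_\alpha,\qquad Y_\alpha=k_\alpha(s_\alpha\otimes1+1\otimes s_\alpha).$$
Put $Q(X)=C(X)\circ e^{\Lambda(X)}$ and $Q_L(X)(u)=Q(X)(u\,e_L)$. Then $Q_T(X)(u)=I_T^G([u],f;X)$. By transport of structure, $Q_{\sigma L}(\sigma X)(\sigma u)=Q_L(X)(u)$ for $\sigma$ in the Weyl group of the complex group. We first show that

(1) $Q$ extends continuously to the generic points of each wall $\beta=0$ of $\A_T$.

Let $X_0$ be such a point. By 2.5(4), the differential of
$$C\circ\exp\big(k_\beta(s_\beta\otimes1)\log\beta+k_\beta(1\otimes s_\beta)\log\bar\beta\big)$$
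has only logarithmic growth near $X_0$. So this function has a limit $C_0$ as $X\to X_0$ in $\mathfrak t$ with $\arg\beta$ bounded. Since $C$ is single-valued, $C_0$ kills $k_\beta(s_\beta\otimes1-1\otimes s_\beta)$. Hence $C\circ\exp(\ell_\beta Y_\beta)$ has the same limit on both sides of the real wall. By 2.1(2), $\Lambda-\ell_\beta Y_\beta$ commutes with $Y_\beta$ at $X_0$. This proves (1).

On $\A_T$, equation 2.5(4) reads $dC=-C\circ d\Lambda$. Products of four $k_\alpha$ vanish, so
$$(2)\qquad dQ=Q\circ(e^{-\Lambda}de^\Lambda-e^{-\Lambda}d\Lambda\,e^\Lambda)=Q\circ\big(\tfrac12[\Lambda,d\Lambda]-\tfrac13[\Lambda,[\Lambda,d\Lambda]]\big).$$
By (1) and (2), $Q_L$ is constant when $L$ has semisimple rank at least two. It is then a bilinear form invariant under $W^L$. A commutator of two reflections in $W^L$ is skew-symmetric. So the term $[\Lambda,d\Lambda]$ contributes nothing to $dQ_T(u_v)$.

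The triple commutator vanishes unless $G$ is of type $A_3$. This gives the first assertion.

In type $A_3$, any three independent roots generate the root lattice. So $k_ak_bk_c=\nu e_G$ for a fixed $\nu>0$. The product $s_as_bs_c$ is a $4$-cycle $w$, and $(wv,v)=-(v,\varepsilon_w)^2$ for $v\in\A_T^G$. Also $Q_G(u)=[u]^G(f)$, and
$$([s_a,[s_b,s_c]]v,v)=2(s_as_bs_cv,v)-2(s_as_cs_bv,v).$$
By (2) and lemma 5.2,
$$dQ_T(u_v)=\tfrac43\,\nu\,c(f)\sum_w(v,\varepsilon_w)^2\,dK_w.$$
By (1), the two primitives differ by one constant across all chambers. The three $K_w$ have the same mean on the sphere, and this mean is zero by 5.2(3). So the constant is $I_T^G([u_v],f)$. $\square$

\subsection{The defect in rank four}

Let $G$ be semisimple of rank four, and let $M$ be the Levi with roots $\pm\alpha$. By Harish-Chandra's limit formula, $[u_\alpha]^M$ is a non-zero multiple of the Dirac measure at $1$. In particular it is an orbital integral. Put
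$$\operatorname{Def}(f)=I_M^G([u_\alpha]^M,f)-\sum_Ld_T^G(M,L)\,I_T^L([u_\alpha],f_L).$$

\stm{Proposition}{If all simple factors of $G$ are of type $A$, then $\operatorname{Def}=0$. If $G$ is of type $D_4$, then $\operatorname{Def}(f)=-3\sqrt2\,c_0\,\zeta(3)\,c(f)$, and this linear form is not zero.}

Proof. By theorem 1.3(ii), (iii) and lemma 5.3, for every generic $H\in\A_M$ we have
$$(1)\qquad\operatorname{Def}(f)=c_0\sum_{L\text{ of type }A_3}d_T^G(M,L)\,c(f_L)\sum_w(\alpha,\varepsilon_w)^2K_w(H).$$

In type $A$, the projection of $\alpha$ to such an $L$ is zero or conjugate to $\pm(\frac34,-\frac14,-\frac14,-\frac14)$. So $(\alpha,\varepsilon_w)^2$ does not depend on $w$, and 5.2(3) gives $\operatorname{Def}=0$.

In type $D_4$, let $\pm a,\pm b,\pm c$ be the roots orthogonal to $\alpha$. The other roots are $\pm\alpha$ and $\frac12(\pm\alpha\pm a\pm b\pm c)$. There are six Levis of type $A_3$ not containing $\alpha$. Their roots are
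$$\pm b,\quad\pm c,\quad\tfrac12(\pm(a+\epsilon\alpha)\pm b\pm c),$$
with $\epsilon=\pm1$, up to a permutation of $a,b,c$. For each of them, $d_T^G(M,L)=1/\sqrt2$ and $c(f_L)=c(f)$. The root $\alpha$ projects to $\pm\varepsilon_w$, where $w$ is the cycle with diagonals $b$ and $c$.

Let $y_1,\dots,y_4$ be the values at $H$ of
$$\tfrac12(a+b+c),\quad\tfrac12(-a+b-c),\quad\tfrac12(a-b-c),\quad\tfrac12(-a-b+c).$$
Then (1) becomes $\operatorname{Def}(f)=\sqrt2\,c_0\,c(f)\,P(y)$, where $P$ is the sum of $K$ over the three cyclic arrangements of the $y_i$. That is,
$$P(y)=3{\cal L}(1)+{\cal L}\Big(\frac{y_1y_2}{y_3y_4}\Big)+{\cal L}\Big(\frac{y_1y_3}{y_2y_4}\Big)+{\cal L}\Big(\frac{y_1y_4}{y_2y_3}\Big)-2\sum_{i<j}{\cal L}\Big(-\frac{y_i}{y_j}\Big).$$

The form $c(f)$ is not zero, since it is a non-zero multiple of an induced orbital integral. The left side of (1) does not involve $H$, so $P$ is constant. (This is the Spence--Kummer equation, see [Le].) By continuity, we may compute it at $y=(1,-1,t,-t)$ and let $t\to0$. We obtain
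$$P=(3+2-4)\,{\cal L}(1)=-3\zeta(3).\qquad\square$$

\subsection{Proof of theorem 5.1}

Suppose that $E$ exists, and put $\Delta_T^G(u,f)=E_T^G(u,f)-I_T^G([u],f)$. This family satisfies (a) and (b). Condition (c) with $M=T$ gives $\Delta_T^G(1,\cdot)=0$.

By (a), $\Delta_T^L(u,f)$ depends only on the average of $u$ under the Weyl group. Let $v_i$ be the components of $v$ on the simple factors of $L_{SC}$, and let $f_{SC}$ be the pull-back of $f$. The mixed terms of $u_v$ average to zero, and its central term contributes zero by (b). So
$$\Delta_T^L(u_v,f)=\sum_i|v_i|^2\,\Delta_i^{L_{SC}}(f_{SC})$$
for certain linear forms $\Delta_i^{L_{SC}}$. In the situation of 5.4, condition (c) says that
$$(1)\qquad\sum_Ld_T^G(M,L)\,\Delta_T^L(u_\alpha,f_L)=\operatorname{Def}(f).$$
Let us show that

(2) $\Delta_i^L=0$ for every product $L$ of special linear groups of total rank three.

We argue by descending induction on the number of simple factors. Write $L=SL_m\times L_2$, where $SL_m$ is the factor indexed by $i$. Apply (1) to $G=SL_{m+1}\times L_2$ and $\alpha=e_1-e_2$. The right side is zero by proposition 5.4.

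The Levis on the left correspond to the partitions of $\{1,\dots,m+1\}$ into two blocks separating $1$ from $2$. If both blocks have at least two elements, the Levi has more simple factors than $L$, and its term is zero by induction. The two remaining Levis are conjugate under $s_\alpha$, and each has derived group $L$. The projection of $\alpha$ to $SL_m$ is not zero. So $\Delta_i^L$ kills every element of $I(L)$ whose orbital integral is the restriction, to the torus of $L$, of an orbital integral on $G$.

Every element of $I(L)$ is of this kind. Indeed, for a complex group, the orbital integrals are exactly the smooth compactly supported Weyl-invariant functions on the torus ([Bo]). By Schwarz's theorem [S], such a function for $L$ is a smooth function of the variable in $L_2$ and of finitely many power sums $p_{r,s}=\sum_{j\leq m}x_j^r\bar x_j^s$. On the subtorus $x_{m+1}=1$, we have $p_{r,s}=\sum_{j\leq m+1}x_j^r\bar x_j^s-1$. This gives a smooth invariant extension to the torus of $G$, which we cut off by an invariant function. So (2) holds.

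Now apply (1) to a group of type $D_4$. Its Levis of semisimple rank three are of type $A_3$ or $A_1^3$. So the left side is zero by (2). The right side is not zero by proposition 5.4. This contradiction proves the theorem. $\square$

\bigskip
{\bf Bibliography}

[A1] J. Arthur: {\it Germ expansions for real groups}, preprint (2004)

[A2] J. Arthur: {\it The local behaviour of weighted orbital integrals}, Duke Math. J. 56 (1988)

[A3] J. Arthur: {\it Endoscopic $L$-functions and a combinatorial identity}, Canad. J. Math. 51 (1999)

[A4] J. Arthur: {\it Parabolic transfer for real groups}, J. AMS 21 (2008)

[BV] D. Barbasch, D. Vogan: {\it The local structure of characters}, J. Funct. Anal. 37 (1980)

[Bo] A. Bouaziz: {\it Int\'egrales orbitales sur les groupes de Lie r\'eductifs}, Ann. Sci. ENS 27 (1994)

[CL] P.-H. Chaudouard, G. Laumon: {\it Le lemme fondamental pond\'er\'e I, II}, Compositio Math. 146 (2010), Annals of Math. 176 (2012)

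[Ch] I. Cherednik: {\it A unification of Knizhnik--Zamolodchikov and Dunkl operators via affine Hecke algebras}, Invent. Math. 106 (1991)

[D] C. Dunkl: {\it Differential-difference operators associated to reflection groups}, Trans. AMS 311 (1989)

[HD] C. Halleck-Dub\'e: {\it The weighted fundamental lemma for non-split groups}, arXiv:2611.26750

[He] G. Heckman: {\it A remark on the Dunkl differential-difference operators}, in Harmonic analysis on reductive groups, Progress in Math. 101 (1991)

[Ho] W. Hoffmann: {\it On the differential equations satisfied by weighted orbital integrals}, Annals of Math. 154 (2001)

[LS] T. Levasseur, J. T. Stafford: {\it Invariant differential operators and an homomorphism of Harish-Chandra}, J. AMS 8 (1995)

[Le] L. Lewin: {\it Polylogarithms and associated functions}, North-Holland (1981)

[Ma] A. Matsuo: {\it Integrable connections related to zonal spherical functions}, Invent. Math. 110 (1992)

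[MW] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue}, Progress in Math. 316--317 (2016), chapter X

[S] G. Schwarz: {\it Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975)

[Va] V. S. Varadarajan: {\it Harmonic analysis on real reductive groups}, Lecture Notes in Math. 576 (1977)

[W] J.-L. Waldspurger: {\it L'endoscopie tordue n'est pas si tordue}, Memoirs AMS 908 (2008)

[I], [II], [V], [IX] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue I, II, V, IX}, arXiv:1401.4569, 1401.7127, 1404.2402, 1412.2565

\end{document}
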